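\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The universality of Condition F]{From counter machines to Pisot numerations:\\ the universality of Condition F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The problem of describing the Pisot numbers that satisfy the finiteness
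  Condition~F goes back to Frougny and Solomyak. We show that the sets which
  this condition cuts out on affine families of Pisot polynomials are exactly
  the sets decidable in linear space. Thus, for units of any fixed large degree,
  Condition~F is PSPACE-complete, it has no description by polynomial
  inequalities and congruences, and its validity along a whole line is
  undecidable. The same holds for canonical number systems. We also show that
  the finiteness property of shift radix systems with parameters in
  $\Q(\sqrt2)$ is undecidable, and we disprove the conjecture that this
  property forces contractivity.
\end{abstract}

\maketitle

\section{Introduction}

In an integer base, sums and positive differences of numbers with finite
expansions again have finite expansions. A real base $\beta>1$ satisfies
\emph{Condition~F} if every non-negative element of $\Z[1/\beta]$ has a finite
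greedy expansion. Frougny and Solomyak \cite{FS} introduced this condition and
showed that it forces $\beta$ to be a Pisot number, but that some Pisot numbers
fail it. It has since become a standing hypothesis in the subject. Most
recently, Carton, Sudbery and Yassawi \cite{CSY} built an analogue $\Z_U$ of the
$p$-adic integers for each Pisot numeration $U$ that \emph{preserves zeros}, and
proved that these are exactly the numerations whose Pisot number satisfies
Condition~F.

Which Pisot numbers are these? For quadratic numbers \cite{FS} and for cubic
units \cite{Aki00}, the answer is a short list of linear inequalities on the
coefficients of the minimal polynomial. In higher degree there are sufficient
conditions \cite{FS,Hol,ABBPT}, and algorithms which test one number at a time
\cite{Aki98,ABBPT}, but the general problem has remained open; see the survey
\cite{KT}. Our main result determines exactly how complicated the answer is. We
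say that $A\subset\N^k$ is \emph{decidable in linear space} if a deterministic
Turing machine decides it, on inputs written in binary, in space proportional to
the length of the input.

\begin{theorem}\label{thm:main}
  For a set $A\subset\N^k$, the following are equivalent.
  \begin{enumerate}
  \item The set $A$ is decidable in linear space.
  \item For each large enough $d$ there are $Q_0,\dots,Q_k\in\Z[X]$ such that,
    for every $n\in\N^k$, the polynomial $Q_0+n_1Q_1+\dots+n_kQ_k$ is the
    minimal polynomial of a Pisot unit of degree $d$, and this unit satisfies
    Condition~F if and only if $n\in A$.
  \item There is an integer polynomial $Q$ in $k+1$ variables such that, for
    every $n\in\N^k$, the polynomial $Q(n,X)$ is the minimal polynomial of a
    Pisot number, and this number satisfies Condition~F if and only if $n\in A$.
  \end{enumerate}
\end{theorem}

For example, there is a line of Pisot units whose $n$-th member satisfies
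Condition~F precisely when $n$ is prime. More generally, the classifications
known in small degree have no counterpart in large degree.

\begin{corollary}\label{cor:main}
  The following hold for every large enough $d$.
  \begin{enumerate}
  \item Among the Pisot units of degree $d$, Condition~F is not equivalent to
    any finite Boolean combination of polynomial inequalities and polynomial
    congruences, with fixed moduli, in the coefficients of the minimal
    polynomial.
  \item Deciding Condition~F from the minimal polynomial is PSPACE-complete,
    both for arbitrary Pisot numbers and for Pisot units of degree $d$.
  \item No algorithm decides, given a line $(Q_0+nQ_1)_{n\in\N}$ of minimal
    polynomials of Pisot units of degree $d$, whether all these units satisfy
    Condition~F.
  \end{enumerate}
\end{corollary}

By the equivalence in \cite[Section~5]{CSY}, these statements apply equally to
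the preservation of zeros by unimodular Pisot numerations.

There is a parallel problem for \emph{canonical number systems} \cite{Pet}. A
monic $C\in\Z[X]$ with $C(0)\ge2$ is a \emph{CNS polynomial} if every class of
$\Z[X]/(C)$ contains a polynomial with coefficients in $\{0,\dots,C(0)-1\}$. A
polynomial is \emph{expanding} if all its roots have modulus greater than one.

\begin{theorem}\label{thm:cns}
  Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true if minimal
  polynomials of Pisot numbers, or units, are replaced by monic expanding
  integer polynomials, and Condition~F by the property of being a CNS
  polynomial.
\end{theorem}

Following Hollander \cite{Hol}, Akiyama, Borb\'ely, Brunotte, Peth\H{o} and
Thuswaldner \cite{ABBPT} placed both problems in one setting. The \emph{shift
radix system} of a real polynomial $R(z)=1+r_1z+\dots+r_dz^d$ is the recurrence
on integers given by
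\begin{equation}\label{eq:srs}
  0\le a_t+r_1a_{t-1}+\dots+r_da_{t-d}<1 .
\end{equation}
Any $d$ initial integers determine a unique solution, which we call an
\emph{orbit}. We say that $R$ has the \emph{finiteness property} if every orbit
is eventually zero. It has been conjectured that such a system is
\emph{contractive}, i.e., that $R$ has no root in the closed unit disk
\cite[Conjecture~6.10]{KT}. This is known for $d\le2$ \cite{ABPT} and for $d=3$
\cite{BKT}. It fails in large dimension, in a strong way.

\begin{theorem}\label{thm:srs}
  For every large enough $d$ there is a computable sequence of polynomials
  $R_n\in\Q(\sqrt2)[z]$ of degree $d$, each with $R_n(0)=1$ and with a root on
  the unit circle, and an undecidable set $A\subset\N$, such that $R_n$ has the
  finiteness property if $n\in A$, and has an unbounded orbit if $n\notin A$.

  In particular, the finiteness property does not imply contractivity, and both
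  the finiteness property and the eventual periodicity of all orbits are
  undecidable.
\end{theorem}

The closest earlier evidence of such behaviour is geometric. The set of
parameters with the finiteness property has \emph{critical points}, near which
infinitely many cycles are needed to describe it \cite{ABBPT}, and Weitzer
\cite{Wei} showed that it is disconnected for $d=2$. We know of no earlier
hardness or undecidability result for these problems. The degrees that we need
are very large, and we obtain nothing new about cubic numbers.

Our method is to choose $R$ so that \eqref{eq:srs} executes a given program.
Several ingredients come from elsewhere. The threshold rule of
Lemma~\ref{lem:sign} is a variant of Caianiello's neuronic equation \cite{Cai},
and Lemma~\ref{lem:forbidden} is in the spirit of the perceptron cycling theorem
\cite{BL}. The need to control a machine from all of its configurations goes
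back to Hooper \cite{Hoo}, and the device of restarting it with a clock is used
by Blondel, Bournez, Koiran, Papadimitriou and Tsitsiklis \cite{BBKPT} for
piecewise affine maps. The difficulty here is that we have only one linear form
and one integer part with which to encode the program, and that every orbit,
however it starts, must be accounted for.

In Section~\ref{sec:prelim} we fix notation and define our programs. In
Section~\ref{sec:poly} we turn a program into a polynomial, and in
Section~\ref{sec:orbits} we show that the orbits of this polynomial execute the
program. Theorems~\ref{thm:main} and~\ref{thm:cns} are proved in
Section~\ref{sec:F}, and Theorem~\ref{thm:srs} in Section~\ref{sec:circle}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shift radix systems}

Polynomials act on sequences by $(za)_t=a_{t-1}$, so that \eqref{eq:srs} reads
$0\le(Ra)_t<1$. If $R=\prod_i(1-\gamma_iz)$ with all $|\gamma_i|<1$, then
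expanding $1/R$ as a power series shows that every orbit satisfies
\begin{equation}\label{eq:box}
  \limsup_{t\to\infty}|a_t|\le\prod_i(1-|\gamma_i|)^{-1},
\end{equation}
and is therefore eventually periodic. We will use the following dictionary.

\begin{theorem}[{\cite{Hol,ABBPT}, see also \cite[Section~2]{KT}}]\label{thm:dict}
  Let $\beta$ be a Pisot number whose minimal polynomial $P$ has degree $d$, and
  let $P^*(z)=z^dP(1/z)$. Then $\beta$ satisfies Condition~F if and only if the
  polynomial $P^*(z)/(1-\beta z)$ has the finiteness property. A monic integer
  polynomial $C$ with $C(0)\ge2$ is a CNS polynomial if and only if $C(z)/C(0)$
  has the finiteness property.
\end{theorem}

\subsection{Registers and programs}

Fix $m\ge2$ and $q\in\{1,4\}$, and set $p=qm$ and $\zeta=e^{i\pi/q}$. We work in
$\R^m$ if $q=1$ and in $\C^m$ if $q=4$, with the usual real inner product and
its norm $|\cdot|$. The coordinates of a vector of $\Lambda=\Z[\zeta]^m$ are its
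\emph{registers}. If $\varepsilon_0,\dots,\varepsilon_{m-1}$ is the standard
basis, define unit vectors $(e_t)_{t\in\Z}$ and a second norm by
\[
  e_{jm+l}=\zeta^j\varepsilon_l\quad(0\le l<m),\qquad
  \|Y\|=\max_t\ip{Y}{e_t}.
\]
Then $e_{t+p}=-e_t$, and any $p$ consecutive $e_t$ form a $\Z$-basis of
$\Lambda$. The orthogonal projections onto $p$ consecutive $e_t$ add up to the
identity if $q=1$, and to twice the identity if $q=4$. There is a linear map $T$
with $Te_t=e_{t+1}$ for all $t$; it preserves $\Lambda$ and both norms.

A \emph{program} is a finite list of instructions, one of which is
\emph{initial}. Each instruction has one of the following forms:
\begin{itemize}
\item add $e_j$ to $Y$ and go to instruction $\ell$;
\item if $\ip{Y}{e_j}<\theta$ go to instruction $\ell$, and otherwise go to
  instruction $\ell'$;
\item halt.
\end{itemize}
The \emph{test constants} $\theta$ are real, and when $q=1$ we require them to
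lie in $\frac12+\Z$. A \emph{configuration} is an instruction together with a
vector $Y\in\Lambda$, and it determines a finite or infinite \emph{run}. Fix an
integer $B\ge2$ with $|\theta|\le B$ for all test constants. A run is
\emph{$B$-bounded} if $\|Y\|\le B$ throughout.

\begin{definition}
  A program is \emph{erasing} if no configuration has an infinite run, and if
  each run from the initial instruction with $\|Y\|\le2$ is $B$-bounded and
  halts with $Y=0$. It is \emph{persistent} if the run from the initial
  instruction with $Y=0$ is $B$-bounded and infinite.
\end{definition}

\section{From programs to polynomials}\label{sec:poly}

In this section and the next, a program and a bound $B$ are fixed.

\subsection{The graph}

We build a directed graph $\Gamma$ in which each vertex $v$ has a \emph{label}
$s(v)\in\Z/2p\Z$ and each edge $f$ has a \emph{threshold} $\theta_f$. Entering
$v$ will mean adding $e_{s(v)}$ to $Y$.

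Take a vertex of label $0$ for each instruction. Join an addition of $e_j$ to
the next instruction by a new path of five edges, whose successive targets have
labels $j,p,0,p,0$. Join a test $\ip{Y}{e_j}<\theta$ to each of its two outcomes
by a new path of four edges, whose successive targets have labels $j,j+p,p,0$.
These paths add $e_j$ and $0$ respectively. The first edge of the path for the
outcome $\ip{Y}{e_j}<\theta$ is a \emph{test edge}, and it has threshold
$\theta$. Next, join a new vertex $v_*$ of label $0$ to the initial instruction
by a new path of two edges, whose targets have labels $p,0$, and call its first
edge $f_*$. Finally, to each vertex constructed so far, except $v_*$, attach two
incoming edges from two new vertices of labels $0$ and $p$. These edges are the
\emph{traps}. Every edge which is not a test edge has threshold $B+2$. Note that
$\Gamma$ has no directed cycle of length at most three.

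List the edges with $f_*$ first, then the traps, then the test edges, then the
others. Let $D$ be a large integer, and choose a multiple $L$ of $10p$ with
\[
  3.1L\le D\le3.2L .
\]
Set $L'=1.3L$. If $f\colon v\to v'$ is the $i$-th edge, its \emph{gap} $g_f$ is
defined by
\[
  0\le g_f-L-2p\cdot10^i<2p,\qquad g_f\equiv s(v')-s(v)\pmod{2p}.
\]
The gaps increase along the list and differ from one another by more than $2p$.
Since $L$ is large, a sum of at most three gaps determines its number of terms,
and then, by reading decimal digits, the multiset of its edges. Here and below,
how large $D$ must be depends only on $p$ and the number of edges.

\subsection{The weights}

Let $M$ be $B+2$ times the number of edges, and let $H=4M+5$. For $1\le k\le D$
set
\[
  w_k=\begin{cases}
    -2 & \text{if $k\le2p$,}\\
    \theta_f & \text{if $k=g_f$,}\\
    -H & \text{if $2p<k<L'$ and $k$ is not a gap,}\\
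    -H & \text{if $k$ is a sum of two or three gaps whose edges}\\
       & \text{\quad cannot be ordered into a directed path,}\\
    -1/4 & \text{if $k=D$,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
We call $k$ \emph{short} if $k\le2p$, and \emph{forbidden} if $w_k=-H$. The
positive weights add up to at most $M$. Define
\[
  W(z)=\sum_{k=1}^Dw_kz^k,\qquad \omega=1+4DH,\qquad N=\kappa\omega,
\]
where $\kappa$ is a large integer depending only on $p$. Note that
$1+4\sum_k|w_k|\le\omega$.

\subsection{The polynomials}

Let
\[
  S(z)=\sum_{k=1}^p\ip{e_0}{e_k}z^k=
  \begin{cases}
    -z^p & \text{if $q=1$,}\\
    (z^m-z^{3m})/\sqrt2-z^p & \text{if $q=4$,}
  \end{cases}
\]
and define
\begin{equation}\label{eq:C}
  C(z)=(1+z^p)\bigl(N-4W(z)\bigr)+4S(z),\qquad R_C=C/N .
\end{equation}
The polynomial $C$ is monic of degree $D+p$, and $C(0)=N$. When $q=1$ it has
integer coefficients, and we also define
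\begin{equation}\label{eq:P}
  P^*(z)=1+z^p-zC(z),\qquad P(X)=X^{D+p+1}P^*(1/X).
\end{equation}

\begin{lemma}\label{lem:roots}
  If $q=1$, then $C$ is expanding, and $P$ is the minimal polynomial of a Pisot
  unit $\beta$ with $|\beta-N|<1/2$. If $q=4$, then $C$ has a root on the unit
  circle.
\end{lemma}

\begin{proof}
  If $q=4$, then both $1+z^p$ and $S(z)$ vanish when $z^m=e^{3\pi i/4}$.

  Let $q=1$. We use the fact that $|\xi-4|<|\xi|$ when
  $\operatorname{Re}\xi>2$. For $|z|\le1$ and $\xi=N-4W(z)$, it gives
  $C(z)=\xi+z^p(\xi-4)\ne0$. Next let $G=1-Nz+4zW$, so that $P^*=G+z^p(G+4z)$.
  On the unit circle, $\operatorname{Re}(-G/z)\ge N-\omega>2$, so $|G+4z|<|G|$.
  Also $|G+Nz|<N$ there. By Rouch\'e's theorem, applied twice, $P^*$ has exactly
  one root in the open unit disk and none on the circle. Thus $P$ is monic,
  $P(0)=-1$, and all roots of $P$ but one lie in the open disk. A non-constant
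  monic integer factor of $P$ has constant term $\pm1$, so it must contain the
  remaining root. Hence $P$ is irreducible.

  Finally, $P^*=1-Nz+\cdots$, where the coefficient of $z^2$ has modulus at most
  $8$, and the moduli of all the omitted coefficients add up to at most $2N$.
  Therefore $xP^*(1/x)=x-N+O(1/N)$ for $|x-N|\le1/2$, and this changes sign.
\end{proof}

When $q=1$ we write $R_\beta=P^*/(1-\beta z)$. The next proposition is the core
of the paper.

\begin{proposition}\label{prop:sim}
  Let $R=R_C$, or let $q=1$ and $R=R_\beta$.
  \begin{enumerate}
  \item If the program is erasing, then $R$ has the finiteness property.
  \item If the program is persistent, then $R$ has an orbit which is not
    eventually zero. If moreover $Y$ takes infinitely many values in the run
    from the initial instruction with $Y=0$, then this orbit is unbounded.
  \end{enumerate}
\end{proposition}

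\section{From orbits to runs}\label{sec:orbits}

In this section we prove Proposition~\ref{prop:sim}. To an integer sequence $a$
we associate
\[
  b_t=a_t+a_{t-p},\qquad Y_t=\sum_{s=t-p}^{t-1}a_se_s,\qquad
  y_t=\ip{Y_t}{e_t},\qquad I_t=(Wb)_t-y_t .
\]
Then $y=Sa$, and
\begin{equation}\label{eq:basic}
  Y_{t+1}=Y_t+b_te_t,\qquad |Y_{t+1}|^2-|Y_t|^2=2b_ty_t+b_t^2,\qquad
  (Ca)_t=Nb_t-4I_t .
\end{equation}
If $q=1$ and $x=R_\beta a$, then \eqref{eq:P} gives
\begin{equation}\label{eq:digit}
  \beta x_t-x_{t+1}=-(P^*a)_{t+1}=Nb_t-b_{t+1}-4I_t ,
\end{equation}
and $4I_t$ is an integer.

\subsection{A threshold rule}

The following lemma says that every orbit eventually obeys a threshold rule.

\begin{lemma}\label{lem:sign}
  Let $a$ be an orbit of $R$. For all large $t$ we have $b_t\in\{0,1\}$, with
  $b_t=1$ if $I_t>0$ and $b_t=0$ if $I_t<0$. If $R=R_C$, then also $b_t=0$ if
  $I_t=0$.
\end{lemma}

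\begin{proof}
  Set $E_t=4(Wb)_t$ if $R=R_C$, and $E_t=4(Wb)_t+b_{t+1}$ if $R=R_\beta$. In
  both cases
  \begin{equation}\label{eq:delta}
    Nb_t=\delta_t+E_t-4y_t\quad\text{with}\quad 0\le\delta_t\le N .
  \end{equation}
  Indeed, $\delta_t=(Ca)_t$ in the first case, and in the second
  $\delta_t=\beta x_t-x_{t+1}$ is an integer in $(-1,\beta)$. Hence
  \[
    Y_{t+1}=Y_t-\frac4N\ip{Y_t}{e_t}e_t+\frac{\delta_t+E_t}{N}e_t .
  \]
  Each map $Y\mapsto Y-\frac4N\ip{Y}{e_t}e_t$ has norm at most $1$. The product
  of $p$ consecutive ones is $(1-4/N)\mathrm{Id}$ or $(1-8/N)\mathrm{Id}$ up to
  an error $O_p(N^{-2})$, so its norm is at most $1-1/N$. Thus
  \begin{equation}\label{eq:contract}
    |Y_{t+p}|\le\Bigl(1-\frac1N\Bigr)|Y_t|
      +\frac pN\Bigl(N+\max_{t\le s<t+p}|E_s|\Bigr).
  \end{equation}

  We first bound $b$. If $R=R_\beta$, then $b$ is bounded by \eqref{eq:box}. If
  $R=R_C$, then \eqref{eq:delta} and \eqref{eq:contract} give
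  $|b_t|\le c+\frac{4p+1}{\kappa}\max_{s<t}|b_s|$, where $c$ depends on the
  orbit, so that $b$ is again bounded. Let $\mu=\limsup|b_t|$. By
  \eqref{eq:contract} we have $\limsup|Y_t|\le p(N+\omega\mu)$, and then
  \eqref{eq:delta} gives $\mu\le(4p+1)(1+\mu/\kappa)$. Hence $|b_t|\le8p+2$ for
  large $t$.

  Next we bound $Y$ independently of $\kappa$. In this paragraph all times are
  large and all constants depend only on $p$. We have $E_t=O(\omega)$. Since
  $b_t$ is an integer, $b_t(\delta_t-Nb_t)\le0$, so that $4b_ty_t\le b_tE_t$. By
  \eqref{eq:basic}, $|Y|^2$ increases by at most $O(\omega)$ at each time. Given
  $s$, choose $t\in[s,s+2p)$ with $\ip{Y_s}{e_t}=-\|Y_s\|$; then
  $y_t\le-\|Y_s\|+O(1)$. If $\|Y_s\|$ exceeds a large enough multiple of
  $\omega$, then $b_t\ge1$ by \eqref{eq:delta}, so $|Y|^2$ drops by at least
  $2\|Y_s\|-O(1)$ at time $t$, and $|Y_{s+2p}|^2\le|Y_s|^2-1$. In any case
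  $|Y_{s+2p}|\le|Y_s|+O(1)$. It follows that eventually $|Y_t|=O(\omega)$.

  As $\kappa$ is large, \eqref{eq:delta} now gives $|Nb_t-\delta_t|\le N/8$, and
  so $b_t\in\{0,1\}$. For $R_C$, the remaining claims follow from
  $0\le Nb_t-4I_t<N$. For $R_\beta$ we use \eqref{eq:digit}. If $b_t=0$, then
  $4I_t=-\delta_t-b_{t+1}\le0$. Suppose that $b_t=1$ and $I_t<0$. Then
  $\delta_t\ge N+1-b_{t+1}$, which forces $\delta_t=N$ and $b_{t+1}=1$. Hence
  $\delta_{t+1}\ge7N/8$ and $x_{t+1}\ge\delta_{t+1}/\beta>1/2$. This gives
  $\beta x_t>N+1/2>\beta$, a contradiction.
\end{proof}

A time $t$ with $b_t=1$ is called a \emph{spike}. The next lemma is a converse
to the previous one.

\begin{lemma}\label{lem:converse}
  Let $a$ be an integer sequence with $b_t\in\{0,1\}$ for $t\ge t_1-D$. Suppose
  that, for $t\ge t_1$, we have $\|Y_t\|\le B+1$, and $t$ is a spike exactly
  when $I_t>0$. If $R=R_\beta$, suppose also that $I_t\ge1/2$ and $I_{t-1}<0$ at
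  each spike $t\ge t_1$. Then $0\le(Ra)_t<1$ for all $t\ge t_1$.
\end{lemma}

\begin{proof}
  We have $|4I_t|\le2\omega\le N/8$, so the claim for $R_C$ follows from
  \eqref{eq:basic}. For $R_\beta$, the hypotheses show that the right-hand side
  $\delta_t$ of \eqref{eq:digit} lies in $[0,N-2]$. Since $q=1$ and $Y$ is
  bounded, so are $a$ and $x$. Hence
  $x_t=\sum_{i\ge0}\delta_{t+i}\beta^{-i-1}$, which lies between $0$ and
  $(N-2)/(\beta-1)<1$.
\end{proof}

A very negative $y_t$ could outweigh a weight $-H$. The following lemma shows
that this happens only finitely often.

\begin{lemma}\label{lem:forbidden}
  In each orbit, from some time on, no two spikes are at a forbidden distance.
\end{lemma}

\begin{proof}
  Let $\rho=3(M+1)$, let $\Omega$ be the closed ball of radius $\rho$ for the
  norm $\|\cdot\|$, and let $\pi$ be the Euclidean nearest point projection onto
  $\Omega$. The function $\Phi(Y)=|Y-\pi Y|^2$ is convex, with gradient
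  $2(Y-\pi Y)$. We claim that $\ip{Y-\pi Y}{e_t}=0$ whenever
  $|\ip{Y}{e_t}|\le\rho/3$. If $q=1$, then $\Omega$ is a cube and this is clear.
  If $q=4$, then $\Omega$ is a product of regular octagons. The octagon in the
  register of $e_t$ has two sides parallel to $e_t$, of half-length
  $\rho\tan(\pi/8)>\rho/3$, and the claim follows.

  By convexity, the derivative of $\Phi$ in the direction $e_t$ is therefore
  non-positive wherever $\ip{Y}{e_t}\le M+1$. It is also at most
  $2(\ip{Y}{e_t}+\rho)$ everywhere. At a late spike $t$, Lemma~\ref{lem:sign}
  gives $y_t\le(Wb)_t\le M$, so $\Phi(Y_{t+1})\le\Phi(Y_t)$. If an earlier spike
  lies at a forbidden distance, then $y_t\le M-H=-\rho-2$, and
  $\Phi(Y_{t+1})\le\Phi(Y_t)-2$. As $\Phi\ge0$, the result follows.
\end{proof}

\subsection{Blocks}

From now on we discard the initial part of the orbit, so that
Lemmas~\ref{lem:sign} and~\ref{lem:forbidden} apply. Cut the sequence of spikes
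wherever two consecutive ones are at least $L'$ apart, and call the pieces
\emph{blocks}. Inside a block, the distance between consecutive spikes is short
or is a gap. The sum of a short distance and a gap is forbidden, and so is each
distance in $(2p,4p]$. Hence there are two kinds of blocks. A \emph{burst} has
at least two spikes and diameter at most $2p$. A \emph{chain} has one or more
spikes, and all its consecutive distances are gaps; we read it as a sequence of
edges of $\Gamma$.

The following lemma says that different blocks eventually do not interact.

\begin{lemma}\label{lem:blocks}
  An orbit which is not eventually zero has infinitely many spikes, and from
  some time on the following hold.
  \begin{enumerate}
  \item After the last spike of a finite block, $Y\ne0$.
  \item If $t$ is a spike of a block, or follows one by a short distance or by a
    gap, then earlier blocks contribute nothing to $(Wb)_t$.
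  \end{enumerate}
\end{lemma}

\begin{proof}
  If the spikes stop, then eventually $Y_t$ is constant and $-y_t=I_t\le0$ for
  all $t$. Hence $Y_t=0$, and $a$ is eventually zero.

  Let $s$ be the last spike of a block, and let $t_1=s+L'$. Suppose that
  $Y_{t_1}=Y_{s+1}=0$. Replace $a_t$ by $0$ for all $t\ge t_1$. The new sequence
  has $Y_t=0$, $b_t=0$ and $I_t\le0$ for $t\ge t_1$, because $w_k\le0$ for
  $k\ge L'$. By Lemma~\ref{lem:converse} it is an orbit, so it equals $a$. This
  contradiction proves (1).

  In the rest of the proof, constants depend only on $p$ and the number of
  edges. Any $D$ consecutive times contain at most $4(2p+1)$ spikes, and only
  $O(1)$ of the weights $w_k$ with $k\ge L'$ are non-zero. So, from time $t_1$
  until the next spike, $I_t=-y_t$ with $O(1)$ exceptions. Since $Y\ne0$, we
  have $y_t<0$ at least once in every $2p$ consecutive times. Hence the next
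  block begins at time $s+L'+O(1)$.

  Now let $t$ be as in (2), and let $k\le D$ be its distance from a spike of an
  earlier block. Then $k\ge L'$, and $k=iL'+jL+O(1)$ with $i\ge1$ and $j\ge0$.
  Thus $k$ is within $O(1)$ of $1.3L$, $2.3L$ or $2.6L$. On the other hand, the
  non-zero weights from $L'$ on occur at $2L+O(1)$, $3L+O(1)$ and $D$. So
  $w_k=0$.
\end{proof}

\begin{lemma}\label{lem:chains}
  For a chain to which the three preceding lemmas on orbits apply, namely
  Lemmas~\ref{lem:sign}, \ref{lem:forbidden} and~\ref{lem:blocks}(2), the
  following hold.
  \begin{enumerate}
  \item If the chain is infinite, then the program has an infinite run.
  \item Suppose that the chain begins at time $\tau$, that
    $\|Y_{\tau+1}\|\le2$, and that the run from the initial instruction and the
    vector $T^{-\tau}Y_{\tau+1}$ is $B$-bounded. Then the chain follows the path
    of this run in $\Gamma$, and it ends exactly when the run halts. At each
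    instruction, $T^{-\tau}Y$ is the current vector of the run.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As there are no forbidden distances, any two and any three consecutive edges
  of the chain can be ordered into a directed path. Since $\Gamma$ has no
  directed cycle of length at most three, two edges form a path in at most one
  order, and the two outer edges of a path of length three do not form a path.
  Hence the chain reads a directed path, either forwards throughout or backwards
  throughout. Note also that, as $D<4L$, only the last three spikes contribute
  to $Wb$ at a time which follows the last spike by a gap.

  Suppose that the chain goes backwards, and that at time $t$ it has read at
  least two edges, the last of which is neither $f_*$ nor a trap. The source of
  that edge has two traps, whose gaps differ by $p$ modulo $2p$. One of them,
  say $f$, therefore satisfies $\ip{Y_{t+1}}{e_{t+g_f}}\le0$. Unless a spike
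  comes sooner, $I_{t+g_f}\ge B+2>0$. By the order of the gaps, the next edge is
  thus $f_*$ or a trap. No edge precedes these in $\Gamma$, so the chain is
  finite.

  Suppose now that at time $t$ the chain has reached a vertex $v$, either by
  reading at least two edges forwards, or by reading $f_*$ alone. Let
  $\tau\equiv t-s(v)\pmod{2p}$; by the choice of the gaps, this class is
  constant along the chain. Put $\widehat Y=T^{-\tau}Y_{t+1}$. The next edge, if
  any, leaves $v$. For an edge $f\colon v\to v'$, unless a spike comes sooner,
  \begin{equation}\label{eq:edge}
    I_{t+g_f}=\theta_f-\ip{\widehat Y}{e_{s(v')}},
  \end{equation}
  and a spike at that time adds $e_{s(v')}$ to $\widehat Y$. At a test, the test
  edge has the smaller gap, and it is taken if and only if \eqref{eq:edge} is
  positive. Indeed, if $q=1$ then \eqref{eq:edge} lies in $\frac12+\Z$, and if
  $q=4$ then $R=R_C$. Thus, once the chain has reached an instruction, it
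  follows the run of the program for as long as it lasts. This proves (1).

  In case (2), we have $I_{\tau+g_{f_*}}\ge B>0$, so the first edge is $f_*$.
  Along the path of the run we have $\|\widehat Y\|\le B+1$, so \eqref{eq:edge}
  is at least $1$ on every edge other than a test edge. Hence the chain ends
  only at a vertex with no outgoing edge, that is, at a halt.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
  (1) Suppose that some orbit is not eventually zero. By
  Lemmas~\ref{lem:blocks} and~\ref{lem:chains}(1), it has infinitely many
  blocks, all finite. At the first spike $t$ of a late block, $0\le I_t=-y_t$,
  so $|Y|^2$ increases by at most $1$. At each further spike of a burst,
  $0\le I_t\le-2-y_t$, so $|Y|^2$ decreases by at least $3$. Each burst
  therefore lowers $|Y|^2$ by at least $2$, and there must be arbitrarily late
  chains. Let $\tau$ be the first spike of one of them. There is no spike in the
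  next $2p$ times, so $-2-\ip{Y_{\tau+1}}{e_j}\le0$ for all $j$, that is,
  $\|Y_{\tau+1}\|\le2$. By Lemma~\ref{lem:chains}(2) the chain ends with $Y=0$.
  This contradicts Lemma~\ref{lem:blocks}(1).

  (2) Define an integer sequence $a$ by $Y_1=0$, $b_0=1$, $b_t=0$ for $t<0$,
  and, for $t\ge1$, by $b_t=1$ if $I_t>0$ and $b_t=0$ otherwise. There is no
  spike in $[1,2p]$, where $I_t=-2$. As long as $\|Y_t\|\le B+1$, a time $t$ at
  a forbidden distance from an earlier spike has
  \[
    I_t\le M-H+B+1<0 .
  \]
  By induction, the proof of Lemma~\ref{lem:chains}(2) therefore applies. The
  spikes form one infinite chain which follows the run from $Y=0$, and
  $\|Y_t\|\le B+1$ always. At each spike $t\ge1$ we have $I_{t-1}<0$, because
  $g_f-1$ is forbidden. If $q=1$, we also have $I_t\ge1/2$ by \eqref{eq:edge}.
  By Lemma~\ref{lem:converse}, $a$ is an orbit. It has infinitely many spikes,
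  so it is not eventually zero. If it is bounded, then $Y_t$ takes finitely many
  values.
\end{proof}

\section{Condition F}\label{sec:F}

\subsection{From linear space to Condition F}

Here $q=1$, so the registers are integers. A program can increment them,
decrement them, and compare them with half-integers. In particular it can
\emph{reset} a register, by decrementing it while it is positive and then
incrementing it while it is negative.

\begin{lemma}\label{lem:linspace}
  Let $A\subset\N^k$ be decidable in linear space. There are programs $\Pi_n$
  and bounds $B_n$, for $n\in\N^k$, such that $\Pi_n$ is erasing if $n\in A$ and
  persistent otherwise. These programs differ only in their test constants
  $\theta$, and $B_n$ and each $\theta-\frac12$ are affine functions of $n$ with
  integer coefficients.
\end{lemma}

\begin{proof}
  Let $\nu=2+n_1+\dots+n_k$. There is a counter machine $\cM$ which, started
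  with $n$ in its first $k$ counters and $0$ in the others, decides $A$ with all
  its counters bounded by $O(\nu)$; see \cite{FMR}. We recall why. The digits of
  such a counter, in a fixed base, form a stack of $\Theta(\log\nu)$ symbols,
  which is handled by multiplying and dividing with the help of a spare counter.
  A bounded number of these stacks hold a tape of length $O(\log\nu)$. Counting
  configurations, $\cM$ stops in fewer than $\nu^h$ steps, for some constant $h$.

  Add $h$ registers $c_1,\dots,c_h$ as a clock. A \emph{tick} finds the least
  $i$ with $c_i<\nu-\frac12$, increments $c_i$, and resets
  $c_1,\dots,c_{i-1}$. If there is no such $i$, the clock \emph{overflows}. A
  tick which does not overflow lowers the vector
  $(\max(\nu-c_h,0),\dots,\max(\nu-c_1,0))$ lexicographically. So the clock
  eventually overflows from any state, and from zero it allows at least $\nu^h$
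  ticks. The program $\Pi_n$ is as follows.
  \begin{enumerate}
  \item Reset all registers.
  \item For each $i\le k$, increment the $i$-th counter while it is less than
    $n_i-\frac12$.
  \item Run $\cM$ from its initial state, with a tick before each step. If the
    clock overflows or $\cM$ rejects, go to (1). If $\cM$ accepts, reset all
    registers and halt.
  \end{enumerate}
  From any configuration, the program halts or reaches the beginning of (1).
  From there it halts with $Y=0$ if $n\in A$, and it returns to (1) forever if
  $n\notin A$. We take for $B_n$ a large fixed multiple of $\nu$.
\end{proof}

\subsection{From Condition F to linear space}

The next lemma bounds the space used by the usual search for cycles.

\begin{lemma}\label{lem:upper}
  Let $Q$ be a monic integer polynomial of degree $d$ whose coefficients have
  modulus at most $h\ge2$. If $Q$ is the minimal polynomial of a Pisot number,
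  then Condition~F can be decided in space $d^{O(1)}\log h$. If $Q$ is
  expanding, then so can the CNS property.
\end{lemma}

\begin{proof}
  Let $R$ be the polynomial given by Theorem~\ref{thm:dict}. Each root $\alpha$
  of $Q$ has modulus at most $h+1$. The number $\alpha\bar\alpha-1$ is a
  non-zero algebraic integer of degree at most $d^2$, whose conjugates have
  modulus at most $(h+2)^2$. Hence
  $\bigl||\alpha|^2-1\bigr|\ge(h+2)^{-2d^2}$. By \eqref{eq:box}, the finiteness
  property fails if and only if there is a non-zero periodic orbit whose terms
  are bounded by $h^{O(d^3)}$. We try each non-zero initial vector in this box,
  and iterate until it returns, leaves the box, or has made as many steps as the
  box has points.

  Each step computes the integer part of a rational number, or of an element of
  $\Z[\beta]$, given by $d^{O(1)}\log h$ bits. In the second case, equality with
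  an integer is read off the coordinates. Otherwise, since a non-zero algebraic
  integer has norm of modulus at least $1$, it is enough to know
  $d^{O(1)}\log h$ bits of $\beta$, and these are found by bisection. All this
  takes space $d^{O(1)}\log h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:upper}. Assume
  (1), and apply the construction of Section~\ref{sec:poly} to the programs of
  Lemma~\ref{lem:linspace}. The graph and its labels do not depend on $n$, so
  for each large $d$ we can use $D=d-p-1$ and the same gaps for all $n$. Then
  $M$, $H$, $\omega$, $N$ and all the $4w_k$ are affine functions of $n$ with
  integer coefficients, and hence so are the coefficients of $P$. We conclude by
  Lemma~\ref{lem:roots}, Proposition~\ref{prop:sim} and Theorem~\ref{thm:dict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
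  For (1), take $A$ to be the set of primes. On a line, a Boolean combination of
  the stated kind defines an eventually periodic set, and the primes are not
  eventually periodic. For (2), membership in PSPACE is Lemma~\ref{lem:upper}.
  For hardness, take $A$ to be the set of binary codes of true quantified
  Boolean formulas, which is PSPACE-complete and decidable in linear space. For
  (3), take $A$ to be the set of pairs $(e,n)$ such that the Turing machine with
  code $e$ does not halt on the empty input within $\log_2(n+2)$ steps. Fixing
  $e$ gives a line, and all its members satisfy Condition~F if and only if that
  machine never halts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cns}]
  Repeat the two preceding proofs with $C$ in place of $P$, and with $D=d-p$.
\end{proof}

\begin{remark*}
  The standard numeration $U=(u_t)_{t\ge0}$ of \cite{CSY} attached to $P$ is
  given by $\sum_tu_tz^t=1/P^*(z)$. The coefficients of $P^*-1+Nz$ have total
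  modulus at most $2N$, so by induction $u_t\ge(N/2)u_{t-1}$. Thus $U$ is
  positive and increasing, and our examples are Pisot numerations in the sense
  of that paper.
\end{remark*}

\section{What a root on the unit circle yields}\label{sec:circle}

In this section $q=4$. A bounded register now has infinitely many possible
values, so a bounded run can carry out an arbitrary computation. The price is
that resetting a register is no longer easy, since every loop of our program
must terminate from every configuration.

\subsection{Variables}

To a register $Z\in\Z[\zeta]$ we attach two \emph{variables}
\[
  u=\operatorname{Re}Z\in\Z+\Z/\sqrt2,\qquad
  v=\operatorname{Re}Z+\operatorname{Im}Z\in\Z+\Z\sqrt2 .
\]
Adding $1-i$, $\zeta^{-1}$, $i$ or $\zeta+\zeta^3$ to $Z$ adds $(1,0)$,
$(1/\sqrt2,0)$, $(0,1)$ or $(0,\sqrt2)$ to $(u,v)$, respectively. The inner
products of $Z$ with $1,\zeta,\zeta^2,\zeta^3$ are $u$, $v/\sqrt2$, $v-u$ and
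$(v-2u)/\sqrt2$. So a program can change each variable separately, and it can
test whether $u$, $v$, $v-u$ or $v-2u$ is less than, equal to, or greater than a
given constant.

Write a variable as $x=j+k\alpha$, where $\alpha=1/\sqrt2$ for $u$ and
$\alpha=\sqrt2$ for $v$, and call $\ind(x)=k$ its \emph{index}. To \emph{reduce}
$x$ is to add $\pm1$ until $x\in[0,1)$. To \emph{step} $x$ forwards, or
backwards, is to add $\alpha$, or $-\alpha$, and then reduce. A reduced variable
is zero exactly when its index is zero. Since $\alpha$ is badly approximable,
there are $c_1,c_2>0$ such that, for every interval $J\subset[0,1)$ of positive
length $|J|$,
\begin{itemize}
\item[(D1)] a variable which steps in a fixed direction lands in $J$ within
  $c_1/|J|$ steps;
\item[(D2)] two such landings are at least $c_2/|J|$ steps apart.
\end{itemize}
Below, ``step until'' always means that at least one step is made. A line
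\emph{guarded} by a condition checks it at each repetition, and halts the whole
program if it fails.

\subsection{Erasing a register}

Let $x,x'$ be the two variables of a register, in either order. The routine
$\mathrm{Locate}(x)$ keeps a direction in its finite control, and is as follows.
\begin{itemize}
\item[(L1)] Reduce $x$. If $x=0$, return.
\item[(L2)] Guarded by $x>0$, step $x'$ forwards until $0<x'<x$.
\item[(L3)] Guarded by $x'>0$, step $x$ in the current direction until $x<x'$.
\item[(L4)] Reverse the direction and go to (L1).
\end{itemize}

\begin{lemma}\label{lem:locate}
  From any of its configurations, $\mathrm{Locate}(x)$ returns or halts. Started
  at (L1), it returns with $x=0$. If moreover $x'=0$ at the start, then on
  return either $x'=0$, or $0<x'<1$ and $|\ind(x')|\le c_1/x'$.
\end{lemma}

\begin{proof}
  Each line terminates by (D1), so it is enough to start at (L1), and then no
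  guard fails. After each execution of (L3), the indices visited by $x$ form an
  interval, the current index is one of its endpoints, and the current value is
  the least reduced value that $x$ has taken. Indeed, the next threshold $x'$ is
  smaller still, so the next execution crosses the whole interval and extends it
  at the other end. The interval thus grows at both ends until it contains $0$.
  At that moment $x=0$, and the routine returns.

  If $x'$ starts at $0$ and moves, then it visits the indices $1,\dots,k$ in
  order. Its last value is the least of these, because each threshold in (L2) is
  below the value at which the previous execution stopped. So it first lands in
  $(0,x']$ at step $k$, and (D1) applies.
\end{proof}

This routine erases one variable at the expense of the other. To erase both, we
use the bound on the index that it provides. Fix an integer $K$ with
$(K-1)c_2\ge12c_1$, and let $g$ be either $x'$ or the constant $1$. To
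\emph{sweep $x$ at scale $g$ for a condition} is to do the following, guarded by
$0<g\le1$. Step $x$ forwards until it has landed $K$ times in $[0,g)$, and then
backwards until it has landed there $2K$ times. Exit as soon as the condition
holds, and halt the program if it never does. By (D1) a sweep always terminates.
By (D2), unless it exits first, it visits every index within $12c_1/g$ of the
starting one. The routine $\mathrm{Erase}$ is as follows.
\begin{itemize}
\item[(E1)] Run $\mathrm{Locate}(u)$, and then $\mathrm{Locate}(v)$.
\item[(E2)] If $u=0$, return. If $u\ge1/2$, sweep $u$ at scale $1$ for $u=0$,
  and return.
\item[(E3)] Guarded by $0<u<1/2$, step $v$ forwards until $u<v<2u$.
\item[(E4)] Sweep $u$ at scale $v$ for $u=v$.
\item[(E5)] Sweep $v$ at scale $u$ for $v=0$, and go to (E2).
\end{itemize}

\begin{lemma}\label{lem:erase}
  From any of its configurations, $\mathrm{Erase}$ returns or halts. Started at
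  (E1), it returns with $u=v=0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:locate}, after (E1) either $u=v=0$, or
  \begin{equation}\label{eq:inv}
    v=0,\qquad 0<u<1,\qquad |\ind(u)|\le4c_1/u .
  \end{equation}
  Suppose that \eqref{eq:inv} holds at (E2). If $u\ge1/2$, then
  $|\ind(u)|\le8c_1$ and the sweep succeeds. Otherwise, (E3) ends with
  $0<\ind(v)\le c_1/u\le2c_1/v$. As a value of $u$, the number $v$ has index
  $2\ind(v)\le4c_1/v$. This is within $12c_1/v$ of $\ind(u)$, so (E4) succeeds.
  Then (E5) succeeds too, and \eqref{eq:inv} holds again, with a larger $u$.
  Only finitely many values of $u$ above a given positive number satisfy
  \eqref{eq:inv}. So the routine returns, with $u=v=0$.

  Now start from any configuration. Each line terminates. If the routine neither
  returns nor halts, then one complete round of (E2)--(E5) gives $v=0$. By the
  bound on $\ind(v)$ above, a second complete round gives \eqref{eq:inv}, and we
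  are back in the previous case.
\end{proof}

\subsection{Running a machine}

\begin{proof}[Proof of Theorem~\ref{thm:srs}]
  Let $\cM$ be a counter machine such that the set $A$ of inputs $n$ on which it
  stops is undecidable \cite{Min}. We store each counter as the index of the
  reduced first variable of a register. Increments and decrements are then
  steps, and zero tests are available. Let $\cM_n$ be the machine which starts
  with all counters zero, increments the input counter while its variable
  differs from the fractional part of $n/\sqrt2$, and then runs $\cM$. Take one
  more register as a clock, with variables $u,v$, and consider the following
  program.
  \begin{itemize}
  \item[(M1)] Erase all registers, and step $u$ forwards once.
  \item[(M2)] Erase all registers except the clock, and put $\cM_n$ in its
    initial state.
  \item[(M3)] Guarded by $u>0$, repeat the following until $0<v<u$. If $\cM_n$
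    has stopped, erase all registers and halt; otherwise execute one of its
    instructions and step $v$ forwards.
  \item[(M4)] Guarded by $v>0$, step $u$ forwards until $0<2u<v$. Go to (M2).
  \end{itemize}
  Each line terminates from any configuration, by Lemma~\ref{lem:erase} and
  (D1). So an infinite run makes infinitely many rounds of (M2)--(M4). Each
  complete round at least halves the positive number $u$. In a late round, $v$
  begins and ends (M3) in $(0,u')$, where $u'$ is the value that $u$ had during
  the previous execution of (M3). By (D2), the number of instructions of $\cM_n$
  executed in a round therefore tends to infinity. Hence there is no infinite
  run if $n\in A$.

  In a run from the beginning of (M1), no guard and no sweep fails. So this run
  halts with $Y=0$ if $n\in A$. If $n\notin A$, it is infinite and $u$ takes
  infinitely many values. Variables change only by steps and reductions, so one
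  bound $B$ serves for all $n$ and all initial vectors with $\|Y\|\le2$. The
  program is therefore erasing if $n\in A$, and persistent otherwise.

  Its test constants lie in $\Q(\sqrt2)$, and it depends on $n$ only through the
  comparison with the fractional part of $n/\sqrt2$. So, for each large $d$, the
  choice $D=d-p$ in \eqref{eq:C} gives a computable sequence of polynomials
  $R_n=R_C\in\Q(\sqrt2)[z]$ of degree $d$. They have a root on the unit circle
  by Lemma~\ref{lem:roots}, and Proposition~\ref{prop:sim} completes the proof.
\end{proof}

\end{document}
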